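# A short proof of the isotrivial Mordell–Lang theorem for arbitrary finitely generated subgroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a semiabelian variety over a finite field, $X$ a subvariety and $\Gamma$ a finitely generated subgroup. Ghioca's 2006 description of $X\cap\Gamma$ is false as printed, and was later corrected by Ghioca, Xie and Yang. We give a short proof of the corrected theorem for all $G$, $X$ and $\Gamma$. Earlier proofs assume the Moosa–Scanlon theorem. Ours proves it along the way, from a dimension count for the difference map.

## 1. Introduction

Let $G$ be a semiabelian variety over $\mathbb F_q$, with Frobenius endomorphism $F$. We identify varieties with their points in an algebraically closed field $\Omega\supset\mathbb F_q$. Put $\mathbb N=\{0,1,\dots\}$. The letter $\Phi$ always denotes a power $F^r$ with $r\ge1$.

A *groupless $F$-set* is a set
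$$a_0+\Phi^{\mathbb N}a_1+\dots+\Phi^{\mathbb N}a_d\qquad(a_i\in G).$$
Allowing a different power of $F$ in each summand gives the same finite unions. A *wide $F$-set with $d$ parameters* is the image of a map $s:\mathbb N^d\to G$ of the form
$$s(n_1,\dots,n_d)=a_0+\sum_{i=1}^d u_i(n_i),\qquad u_i(n)=\sum_{k=0}^{J}\Phi^{2^kn}a_{ik}\qquad(a_0,a_{ik}\in G).\tag{1}$$
Groupless $F$-sets are the case $J=0$. The *eigenvalues* of $F$ are the complex roots of its minimal polynomial $P\in\mathbb Z[z]$.

### Known results

The main theorem of Ghioca [G1, Theorem 2.5] is the following assertion.

> **(★)** Let $K$ be a finitely generated regular extension of $\mathbb F_q$, let $X\subset G$ be a closed $K$-subvariety, and let $\Gamma\subset G(K)$ be a finitely generated subgroup. Then $X\cap\Gamma$ is a finite union of sets $C+(G'\cap\Gamma)$, where $C\subset\Gamma$ is a groupless $F$-set, $G'$ is an algebraic subgroup over $\mathbb F_q$, and $G'\cap\Gamma$ is $F$-stable.

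When $F\Gamma\subset\Gamma$, this is the theorem of Moosa and Scanlon [MS]. Bell, Ghioca and Moosa [BGM] gave a second proof of that case, using automata.

For general $\Gamma$, **(★) is false**, even without the requirement that $G'\cap\Gamma$ be $F$-stable. Two corrections are needed, and §6 verifies both.

- Ghioca and Yang [GY] showed that $C$ can be described by Frobenius orbits only modulo an algebraic subgroup.
- Xie and Yang [XY] found that the exponents $2^kn$ in (1) must be allowed. They introduced these sets under the name "widely $F$-sets" and corrected [GY].

Ghioca [G2, Theorem 1.9] gave another corrected form, which describes $C$ inside $\Gamma$ by linear recurrences. The following theorem includes both kinds of description.

**Theorem 1.** *Let $X\subset G$ be a closed subvariety over $\Omega$, and let $\Gamma\subset G$ be a finitely generated subgroup. Then $X\cap\Gamma$ is a finite union of sets*
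$$C+(H\cap\Gamma),$$
*where $C\subset\Gamma$, $H$ is a connected algebraic subgroup over a finite field, and the following hold.*

**(a)** *$C+H=S+H\subset X$ for a wide $F$-set $S$ with $d\le\dim X-\dim H$ parameters.*

**(b)** *$C=\{c+v_1(n_1)+\dots+v_d(n_d):n_i\in\mathbb N\}$, where $c\in\Gamma$ and each $v_i:\mathbb N\to\Gamma$ satisfies a monic integer linear recurrence. Its characteristic roots are distinct, and are nonnegative integer powers of eigenvalues of $F$.*

**(c)** *Suppose that any two eigenvalues of $F$ of different absolute values are multiplicatively independent, as holds if $G$ is a torus or an abelian variety. Then $S$ can be taken to be a groupless $F$-set.*

**(d)** *If $\Gamma$ is stable under a power of $F$, then $C=S$ can be taken to be a groupless $F$-set.*

**(e)** *If $\Gamma\subset G(K)$ with $K$ regular over $\mathbb F_q$, then $H\cap\Gamma=G'\cap\Gamma$ for an algebraic subgroup $G'$ over $\mathbb F_q$.*

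Part (a) says that each piece is the preimage, under $\Gamma\to G/H$, of a wide $F$-set contained in the image of $\Gamma$. This is the description of [GY] with the sets of [XY]. Part (b) is the description of [G2], written with vector-valued recurrences. For $F$-stable $\Gamma$, parts (d) and (e) give (★) word for word.

### What is new

The contribution is the proof. The earlier arguments for general $\Gamma$ quote the Moosa–Scanlon theorem, turn membership in $\Gamma$ into a system of congruences and exponential equations, and solve that system with Laurent's theorem. We make three simplifications.

1. **One dimension count supplies the geometry.** Lemma 3 yields both the descent of $X$ to a finite field and the drop in dimension needed for the induction. We use no model theory, Hilbert schemes, heights, automata or Lang–Néron theorem.
2. **We cover $X\cap\Gamma$ before computing it.** The induction covers it by sums of forward orbits whose two-sided versions lie in $X$. This removes the need for the calculus of $F$-sets and $F$-cycles in [MS].
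3. **We do not solve the exponential system.** One relation between two terms of one equation eliminates a parameter, and induction does the rest.

No result of [MS], [BGM], [G1], [G2], [GY] or [XY] is assumed. Beyond standard facts on semiabelian varieties, the only input is the classical unit equation theorem in characteristic zero, which the earlier proofs also use through Laurent's theorem. Part (d) does not need it.

Several ideas are borrowed. The plan of Frobenius descent in §3 is that of [MS, §7], and goes back to Abramovich and Voloch [AV]. The difference map is the one used by Faltings and by Zhang [Z]. In §4, the use of periodicity comes from [G1] and the comparison of absolute values from [XY].

## 2. Standard facts

All subfields of $\Omega$ below contain $\mathbb F_q$. Coordinates refer to projective embeddings over $\mathbb F_q$.

**(F1) Frobenius.** The map $F$ is a group automorphism and a Zariski homeomorphism of $G(\Omega)$, and $F(G(K))=G(K^q)$. If $H$ is a connected algebraic subgroup with $\Phi H=H$, then $\Phi-1$ maps $H$ onto $H$, since its kernel is finite. If $K$ is finitely generated, then $K_0:=\bigcap_nK^{q^n}$ is the finite field $K\cap\overline{\mathbb F}_q$.

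**(F2) Fields of definition.** A closed set $Z\subset G^m$ has a smallest field of definition. It is contained in any field $L$ such that the $L$-points of $Z$ are dense in $Z$. It is contained in $\mathbb F_{q^r}$ if and only if $F^rZ=Z$.

Indeed, this field is generated by the coefficients of the reduced echelon bases of the spaces of forms of each degree vanishing on $Z$. Vanishing at an $L$-point is an $L$-linear condition, and replacing $Z$ by $FZ$ raises the coefficients to the $q$-th power.

**(F3) Torsion.** The torsion points of $G$ are algebraic over $\mathbb F_q$. Every algebraic subgroup of $G$ is the closure of its torsion points.

**(F4) Eigenvalues (Weil).** The polynomial $P$ is monic with simple roots, each of absolute value $q$ or $q^{1/2}$. Indeed, $P$ divides the product of the minimal polynomial of Frobenius on the abelian quotient and $z^h-q^h$, where the toric part splits over $\mathbb F_{q^h}$.

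**(F5) Unit equations ([E], [PS]).** Let $W\subset\mathbb C^\times$ be a finitely generated group and let $k\ge1$. There is a finite set $E$ such that, whenever $z_1+\dots+z_k=0$ with all $z_i\in W$, some ratio $z_i/z_j$ with $i\ne j$ lies in $E$.

The usual statement is that, up to scaling, there are finitely many solutions with no vanishing proper subsum. Applying it to a minimal vanishing subsum gives the form above.

## 3. Covering by Frobenius orbits

Call a subgroup of $G$ *small* if it has finite rank and lies in $G(K)$ for a finitely generated field $K$. Finitely generated subgroups are small.

**Lemma 2.** *Let $K$ be finitely generated. Every finite rank group $\Gamma\subset G(K)$ lies in a finite rank group $M\subset G(K)$ such that $M\cap G(K^q)=FM$ and every $M/F^nM$ is finite.*

*Proof.* Let $M$ consist of the points of $G(K)$ that are sent into $\mathbb Z[F]\Gamma$ by some positive integer. It is $F$-stable and has finite rank. The nonzero integer $c=P(0)$ lies in $F\mathbb Z[F]$. So if $x\in G(K)$ and $Fx\in M$, then $cx\in M$, and hence $x\in M$. By (F1), this gives $M\cap G(K^q)=FM$.

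The torsion of $M$ lies in the finite group $G(K_0)$. Hence the finitely generated subgroups of $M$ need a bounded number of generators, and their images in $M/c^nM$ have bounded order. So $M/c^nM$ is finite. Finally, $c^nM\subset F^nM$. ∎

Put $m=\dim G$ and define the difference map
$$\delta:G^{m+1}\to G^m,\qquad \delta(x_0,\dots,x_m)=(x_1-x_0,\dots,x_m-x_0).$$
For an irreducible closed set $X\subset G$, let $D$ denote the closure of $\delta(X^{m+1})$.

**Lemma 3.** *Let $X,X'\subset G$ be irreducible closed sets of the same dimension $k$. There is a dense open set $U\subset X^{m+1}$ with the following property: if $(x_0,\dots,x_m)\in U$, $g\in G$ and $x_i+g\in X'$ for all $i$, then $X+g=X'$.*

*Proof.* Consider the locally closed set of pairs $(x,g)\in X^{m+1}\times G$ such that $X+g\ne X'$ and all $x_i+g\in X'$. Its fibre over such a $g$ is $(X\cap(X'-g))^{m+1}$, which is empty or has dimension at most $(m+1)(k-1)$. So the set is empty or has dimension at most
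$$m+(m+1)(k-1)<(m+1)k.$$
Its projection to $X^{m+1}$ is therefore not dense. ∎

**Lemma 4.** *If an irreducible closed set $X$ meets a small group in a dense subset of $X$, then a translate of $X$ is defined over a finite field.*

*Proof.* Take $K$ and $M$ as in Lemma 2. For each $n$, one of the finitely many cosets of $F^nM$ in $M$ meets $X$ densely, since $X$ is irreducible. Differences of points in that coset lie in $G(K^{q^n})$, so the $K^{q^n}$-points of $D$ are dense. By (F2), $D$ is defined over $K_0$. Thus $\Phi D=D$ for some $\Phi$.

It follows that the constructible set $\delta((\Phi X)^{m+1})=\Phi\,\delta(X^{m+1})$ contains a dense open subset $V$ of $D$. Take $U$ from Lemma 3 with $X'=\Phi X$, and choose $x\in U\cap\delta^{-1}(V)$. Then $\delta(x)=\delta(x')$ for some $x'\in(\Phi X)^{m+1}$. This means that $x_i'=x_i+g$ for a single $g$, so $\Phi X=X+g$.

By (F1) we can write $g=\Phi b-b$. Then $\Phi(X-b)=X-b$. ∎

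**Lemma 5.** *Let $X$ be an irreducible closed set with finite stabilizer and $FX=X$. Let $M$ be as in Lemma 2. Then $X\cap(M\setminus FM)$ is not dense in $X$.*

*Proof.* By Lemma 3 with $X'=X$, the map $\delta:X^{m+1}\to D$ is generically finite. It is defined over $\mathbb F_q$. Choose $e\in\mathbb N$ such that its degree is at most $q^e$.

Fix an affine chart meeting $X$. Each coordinate of $x_0$, viewed as a function on $X^{m+1}$, satisfies a monic equation of degree at most $q^e$ over the function field $\mathbb F_q(D)$. Specializing these equations gives a dense open set $U\subset X^{m+1}$ such that, for $x\in U$, every coordinate of $x_0$ has degree at most $q^e$ over $\mathbb F_q(\delta(x))$.

Suppose that a coset of $F^{e+1}M$ in $M$ meets $X$ densely. Choose $x\in U$ with all $x_i$ in this coset. Then $\delta(x)$ is rational over $L=K^{q^{e+1}}$. Each coordinate $z$ of $x_0$ lies in $K$, so it is purely inseparable over $L$, of degree at most $q^e$. Hence $z^{q^e}\in L$, that is, $z\in K^q$. Thus $x_0\in M\cap G(K^q)=FM$, and the whole coset lies in $FM$.

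Therefore $M\setminus FM$ is a finite union of cosets of $F^{e+1}M$, none of which meets $X$ densely. ∎

Define a *cell of $X$* to be a set
$$a_0+\Phi^{\mathbb N}a_1+\dots+\Phi^{\mathbb N}a_d+H,$$
where $H=\Phi H$ is a connected algebraic subgroup, $d+\dim H\le\dim X$, and
$$a_0+\Phi^{\mathbb Z}a_1+\dots+\Phi^{\mathbb Z}a_d+H\subset X.$$
Negative powers of $\Phi$ make sense by (F1).

**Proposition 6.** *If $X\subset G$ is closed and $\Gamma$ is small, then finitely many cells of $X$ cover $X\cap\Gamma$.*

*Proof.* We use induction on $\dim X$, for all $q$, $G$ and $\Gamma$ at once. Passing to the components of the closure of $X\cap\Gamma$, we may assume that $X$ is irreducible and $X\cap\Gamma$ is dense in it. A point is a cell, so assume $\dim X>0$.

By Lemma 4, some $X-b$ is defined over a finite field. The notion of a cell is compatible with translation. Replacing $X$ by $X-b$, $\Gamma$ by $\Gamma+\mathbb Zb$, and $q$ by a power, we may therefore assume $FX=X$.

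*Suppose the stabilizer of $X$ is infinite.* Its identity component $H_0$ satisfies $FH_0=H_0$, so $G/H_0$ is a semiabelian variety over $\mathbb F_q$. Apply the induction hypothesis to the closed set $X/H_0$ and the image of $\Gamma$. Lifting the points $a_i$ shows that the preimage of a cell of $X/H_0$ is a cell of $X$.

*Suppose the stabilizer is finite.* Take $K$ and $M\supset\Gamma$ as in Lemma 2, and put
$$Y=\overline{X\cap(M\setminus FM)}\ \cup\ \big(X\cap G(K_0)\big).$$
By Lemma 5, $\dim Y<\dim X$. A point of $X\cap M$ either lies in $\bigcap_nF^nM\subset G(K_0)$, or equals $F^ny$ with $y\in M\setminus FM$. In the second case $y\in F^{-n}X=X$. Hence
$$X\cap M\subset\bigcup_{n\ge0}F^n(Y\cap M).$$

By induction, finitely many cells $B=a_0+\sum_{i=1}^d\Phi^{\mathbb N}a_i+H$ of $Y$ cover $Y\cap M$. For each of them put
$$B'=\Phi^{\mathbb N}a_0+\Phi^{\mathbb N}a_1+\dots+\Phi^{\mathbb N}a_d+H.$$
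This is a cell of $X$. Indeed $d+1+\dim H\le\dim X$, and for all $n_0,\dots,n_d\in\mathbb Z$,
$$\sum_{i=0}^d\Phi^{n_i}a_i+H=\Phi^{n_0}\Big(a_0+\sum_{i=1}^d\Phi^{n_i-n_0}a_i+H\Big)\subset\Phi^{n_0}Y\subset X.$$
Also, $B'$ contains $\Phi^nB$ for every $n\ge0$. So if $\Phi=F^r$, the cells $B',FB',\dots,F^{r-1}B'$ of $X$ cover $\bigcup_{n\ge0}F^nB$. ∎

## 4. Intersecting with a subgroup

Each of the following substitutions turns a map of the form (1) into another such map.

- **(S1)** Fix the value of one parameter $n_i$.
- **(S2)** Put $n_i=b_i+Rn_i'$ for all $i$, with $b_i\in\mathbb N$ and $R\ge1$. This replaces $\Phi$ by $\Phi^R$.
- **(S3)** For one pair $i\ne j$, put $(n_i,n_j)=(b+n,\ b'+2^en)$, with $b,b',e\in\mathbb N$.

Both (S1) and (S3) lower $d$ by one. The condition $J=0$ is preserved by (S1), by (S2), and by (S3) with $e=0$.

**Proposition 7.** *Let $S$ be a wide $F$-set with $d$ parameters, and let $\Lambda$ be any subgroup of $G$. Then $S\cap\Lambda$ is a finite union of wide $F$-sets with at most $d$ parameters.*

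*These can be taken to be groupless $F$-sets if $S$ is one and either the hypothesis of Theorem 1(c) holds or $\Lambda$ is stable under a power of $F$.*

*Proof.* We use induction on $d$, the case $d=0$ being trivial. Let $N$ be the $\mathbb Z[F]$-module generated by $a_0$ and the $a_{ik}$. It is a finitely generated group, so
$$N/(N\cap\Lambda)\cong T\oplus\mathbb Z^h\quad\text{with $T$ finite.}$$
The resulting map $\theta:N\to T$ factors through the finite $\mathbb Z[F]$-module $N/|T|N$.

*Step 1: normalization.* For every sufficiently divisible $R$, the map $\Phi^R$ is idempotent on $N/|T|N$, and the eigenvalues of $\Phi^R$ generate a torsion-free subgroup of $\mathbb C^\times$. Tuples with some $n_i<R$ are handled by (S1) and induction. Split the others by (S2), with $R\le b_i<2R$. We may thus assume that $\theta$ is constant on $S$ and that the eigenvalues of $\Phi$ generate a torsion-free group.

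*Step 2: one equation.* If the image of $S$ in $\mathbb Z^h$ is zero, then $S\cap\Lambda$ is $S$ or is empty, and we are done. Otherwise choose a homomorphism $\ell:N\to\mathbb C$ that vanishes on $N\cap\Lambda$ but not on all of $S$. By (F4), $\Phi$ is diagonalizable on $N\otimes\mathbb C$. Therefore
$$\ell(s(n_1,\dots,n_d))=c_0+\sum_{i=1}^d\sum_\mu c_{i,\mu}\,\mu^{n_i},\tag{2}$$
where $\mu$ runs over the distinct numbers $\lambda^{2^k}$, with $\lambda$ an eigenvalue of $\Phi$ and $0\le k\le J$. Discard the terms with zero coefficient. At least one term remains.

*Step 3: eliminating a parameter.* The sum (2) vanishes whenever $s(n_1,\dots,n_d)\in\Lambda$. By (F5), every such tuple satisfies one of finitely many relations of the forms
$$\mu^{n_i}=c,\qquad(\mu/\nu)^{n_i}=c\quad(\mu\ne\nu),\qquad\mu^{n_i}=c\,\nu^{n_j}\quad(i\ne j).$$
A relation of either of the first two forms determines $n_i$, because $\mu$ and $\mu/\nu$ are not roots of unity.

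For the third form, (F4) gives $|\mu|=|\nu|^{2^e}$ with $e\in\mathbb N$, after exchanging the two sides if necessary. Taking absolute values in the relation shows that $n_j-2^en_i$ is constant. So its solutions lie in the range of a substitution (S3).

Thus $S\cap\Lambda$ is covered by finitely many wide $F$-sets $S'\subset S$ with $d-1$ parameters. Applying the induction hypothesis to each $S'\cap\Lambda$ proves the first assertion.

*The groupless cases.* Suppose $J=0$. We must avoid (S3) with $e>0$. Under the hypothesis of Theorem 1(c), $e>0$ forces $\mu$ and $\nu$ to be multiplicatively independent. The relation then determines $n_i$, and we use (S1) instead.

If $\Lambda$ is stable under a power of $F$, arrange in Step 1 that $\Phi\Lambda\subset\Lambda$. The homomorphisms $N\to\mathbb C$ vanishing on $N\cap\Lambda$ then form a $\Phi$-stable space, which is spanned by eigenvectors. So we can choose $\ell$ with $\ell\circ\Phi=\lambda\ell$. Only $\mu=\lambda$ occurs in (2), and hence $e=0$. ∎

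In this last case (F5) is unnecessary. The terms of (2) are $c_i\lambda^{n_i}$, with $n_0=0$. If their sum vanishes, the two largest have absolute values within a factor $d$ of each other, which bounds the corresponding $|n_i-n_j|$.

## 5. Proof of Theorem 1

By Proposition 6, $X\cap\Gamma$ is a finite union of sets $(S_0+H)\cap\Gamma$, where $S_0$ is a groupless $F$-set and $S_0+H$ is a cell of $X$. Fix one of them. Only the points of $S_0\cap(\Gamma+H)$ contribute to it. Moreover, if $C\subset\Gamma$ and $C+H=S+H$, then
$$(S+H)\cap\Gamma=C+(H\cap\Gamma).$$
So it suffices to split $S_0\cap(\Gamma+H)$ into suitable sets $S$ and to lift each of them, modulo $H$, to a set $C\subset\Gamma$.

**(a) and (c).** Lift to $\Gamma$ a basis of a free subgroup of finite index in $(\Gamma+H)/H$. The lifts generate a group $\Gamma_0\subset\Gamma$ with $\Gamma_0\cap H=0$. Put $\Lambda=\Gamma_0\oplus H$, and let $\rho:\Lambda\to\Gamma_0$ be the projection.

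The group $\Gamma+H$ is a finite union of cosets $\gamma+\Lambda$ with $\gamma\in\Gamma$. Proposition 7, applied to $S_0-\gamma$, splits $S_0\cap(\gamma+\Lambda)$ into finitely many wide $F$-sets $S$ with at most $\dim X-\dim H$ parameters. They are groupless under the hypothesis of (c). For each of them take
$$C=\gamma+\rho(S-\gamma).$$
Then $C\subset\Gamma$ and $C+H=S+H\subset X$.

**(b).** Write $S$ as in (1), with $\Phi=F^r$. Each $u_i(n)-u_i(0)$ is a difference of two points of $S$, so it lies in $\Lambda$. Thus $C$ has the stated form, with
$$c=\gamma+\rho(s(0)-\gamma),\qquad v_i(n)=\rho\big(u_i(n)-u_i(0)\big).$$
Let $P^*$ be the monic polynomial with simple roots whose roots are $1$ and the numbers $\lambda^{r2^k}$, where $P(\lambda)=0$ and $0\le k\le J$. These form a Galois-stable set of algebraic integers, so $P^*\in\mathbb Z[z]$. Since $P(z)$ divides $P^*(z^{r2^k})$, we have $P^*(\Phi^{2^k})=0$. Hence $u_i(n)-u_i(0)$ satisfies the recurrence with characteristic polynomial $P^*$, and so does $v_i$.

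**(d).** Apply Proposition 7 instead with $\Lambda=\Gamma+H$, which is stable under a power of $F$. We obtain groupless sets $S=a_0+\sum_i\Phi^{\mathbb N}a_i\subset\Gamma+H$. By (S2) we may assume $\Phi\Gamma\subset\Gamma$ and $\Phi H=H$.

For $i\ge1$, the point $(\Phi-1)a_i$ is a difference of two points of $S$, so it lies in $\Gamma+H$. Since $(\Phi-1)H=H$, we can change $a_i$ by an element of $H$ so that $(\Phi-1)a_i\in\Gamma$. Then change $a_0$ by an element of $H$ so that $a_0+\dots+a_d\in\Gamma$. These changes preserve $S+H$.

Now $\Phi^na_i-a_i\in\Gamma$ for all $n\ge0$ and $i\ge1$, so $S\subset\Gamma$. Take $C=S$. Part (b) holds with $v_i(n)=\Phi^na_i-a_i$.

**(e).** Let $G'$ be the closure of $H\cap\Gamma$, so that $G'\cap\Gamma=H\cap\Gamma$. By (F2) and (F3), $G'$ is defined over $K\cap\overline{\mathbb F}_q=\mathbb F_q$. ∎

## 6. Why (★) must be corrected

This section is not used in the proof. The examples are variants of those in [GY, §2].

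Let $Z$ be a geometrically irreducible curve in an abelian variety $A$, both over $\mathbb F_q$. Let $K=\mathbb F_q(Z)$, let $Q\in Z(K)$ be the generic point, and let $t\in K$ be nonconstant. Put
$$G=\mathbb G_m^2\times A,\qquad X=\{x+y=1\}\times Z,\qquad\tau=(t,1-t),\qquad\gamma=(\tau,Q),\qquad\Gamma=\mathbb Z\gamma.$$

*The group $\Gamma$ contains no infinite groupless $F$-set.* Such a set would contain some $b+\Phi^{\mathbb N}a$ with $w=(\Phi-1)a\neq0$. Both $w$ and $\Phi w$ would lie in $\Gamma$, say $w=k\gamma$ and $\Phi w=k'\gamma$. With $\Phi=F^r$, the torus coordinate gives $k'=q^rk$, and so $k(\Phi-q^r)Q=0$. This is impossible, because $\Phi-q^r$ is an isogeny of $A$ and $Q$ is not torsion.

Also, $X\cap\Gamma$ contains no coset of a nonzero subgroup, because $t^n+(1-t)^n\ne1$ for $n<0$. So (★), even without its stability requirement, would force $X\cap\Gamma$ to be finite. It is infinite in both of the following cases.

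**Example 1.** Let $Z=A$ be an ordinary elliptic curve. Then $q^n\gamma\in X$ for all $n\ge0$. The hypothesis of Theorem 1(c) holds, so the sets $S$ can be taken groupless, but the sets $C$ cannot all be. Thus one must work modulo $H$.

**Example 2.** Let $A$ be the square of a supersingular elliptic curve, with $q$ chosen so that $F=[\sqrt q\,]$ on $A$. Let $Z$ have geometric genus at least $2$. Then
$$q^n\gamma=(F^n\tau,\ F^{2n}Q)\in X\qquad\text{for all }n\ge0.$$
Neither factor of $X$ is a coset, so $X$ contains no coset of positive dimension. Hence $H=0$ and $C=S$ in every piece, and the sets $S$ cannot all be groupless. Thus the exponents $2^kn$ are needed.

In Example 2 the groupless $F$-set $F^{\mathbb N}\tau\times F^{\mathbb N}Q$ meets $\Gamma$ in an infinite set. So [G1, Lemma 3.1] also fails as printed, and Proposition 7 is its correct form.

## References

[AV] D. Abramovich and J. F. Voloch, *Toward a proof of the Mordell–Lang conjecture in characteristic $p$*, Internat. Math. Res. Notices (1992), no. 5, 103–115.

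[BGM] J. Bell, D. Ghioca and R. Moosa, *Effective isotrivial Mordell–Lang in positive characteristic*, arXiv:2010.08579.

[E] J.-H. Evertse, *On sums of $S$-units and linear recurrences*, Compositio Math. 53 (1984), 225–244.

[G1] D. Ghioca, *The Mordell–Lang theorem for finitely generated subgroups of a semiabelian variety defined over a finite field*, arXiv:math/0601360, whose numbering we follow. See also *The isotrivial case in the Mordell–Lang theorem*, Trans. Amer. Math. Soc. 360 (2008), 3839–3856.

[G2] D. Ghioca, *The isotrivial case in the Mordell–Lang conjecture for semiabelian varieties defined over fields of positive characteristic*, arXiv:2401.07169.

[GY] D. Ghioca and S. Yang, *The Mordell–Lang conjecture for semiabelian varieties defined over fields of positive characteristic*, arXiv:2306.03420.

[MS] R. Moosa and T. Scanlon, *$F$-structures and integral points on semiabelian varieties over finite fields*, Amer. J. Math. 126 (2004), 473–522.

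[PS] A. J. van der Poorten and H. P. Schlickewei, *Additive relations in fields*, J. Austral. Math. Soc. Ser. A 51 (1991), 154–170.

[XY] J. Xie and S. Yang, *On the dynamical Mordell–Lang conjecture in positive characteristic*, arXiv:2403.09181, §2.2 and Appendix.

[Z] S.-W. Zhang, *Equidistribution of small points on abelian varieties*, Ann. of Math. 147 (1998), 159–165.
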